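\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\title{Learning Markov Chains Without Mixing:\\ Exact Pivots and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain can be learned from one trajectory, however slowly it mixes, if the error is measured by the R\'enyi divergence rate of order $1/2$. The known bounds on the required length differ by logarithmic factors, and the lower bound covers only dense chains. We determine the \emph{optimal} length. On every strongly connected support graph with $m$ free parameters, accuracy $\eps$ with confidence $1-\delta$ takes $(m+\ln\frac1\delta)/\eps$ steps, up to universal constants, once $\eps$ is below an explicit threshold. For the complete graph this threshold is a universal constant. The estimator runs in linear time and does not need to know the graph. The upper bound comes from an exact identity: for every chain, start and trajectory length, the randomized binomial $p$-values of the $m$ parameters are \emph{independent and uniform}. The same identity shows that textbook Clopper--Pearson intervals are valid for transition probabilities.
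\end{abstract}

\section{Introduction}

Estimating a transition matrix from one trajectory is a basic task in the statistics of dependent data \cite{AG57,Bil61}.

With independent samples, the amount of data is fixed in advance. A Markov chain decides for itself how often each row is sampled, and it does so using the very transitions we want to estimate. Most finite-sample guarantees control this feedback through a mixing time, which the learner rarely knows. Bensimon, Kontorovich and Wolfer \cite{BKW26} showed that no such control is needed for the R\'enyi-$\frac12$ divergence rate, at the price of logarithmic factors in the number of states and in the accuracy. Their work leaves two questions open. Are these factors the true cost of dependence? And what is the right answer when the chain is sparse?

We answer both. The logarithms can be removed, and on every support graph the minimax trajectory length at small accuracy $\eps$ and confidence $1-\delta$ is
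\[
n^\star\;\asymp\;
\underbrace{\eps^{-1}}_{\text{accuracy}}\cdot
\Bigl(\underbrace{\#\text{edges}-\#\text{states}}_{\text{free parameters}}
+\underbrace{\ln\tfrac1\delta}_{\text{confidence}}\Bigr),
\]
with universal constants. This is also the cost of learning a distribution with as many parameters from independent samples, in squared Hellinger distance.

\subsection{Contributions}

We split the rows into binary choices, show that the errors of these choices are governed by independent uniform variables, and convert those errors into a bound on a spectral radius. Below, $S$ is the number of states and $m$ the number of free parameters.

\begin{enumerate}
\item \textbf{Exactly independent pivots} (Theorem~\ref{thm:pivot}). Each parameter $v$ has a randomized binomial $p$-value $U_v$, computed from its counts and its last outcome. For every chain, start and length,
\[
\boxed{\;(U_v)_v\ \text{ is uniformly distributed on }(0,1]^m.\;}
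\]

\item \textbf{An upper bound without extra logarithms} (Theorem~\ref{thm:upper}). We delete one simple path from the transition counts and normalize the rows. This gives
\[
\boxed{\;n^\star\;\leqslant\;S+\frac{2.1\,m+2\ln\frac1\delta}{\eps}.\;}
\]
The guarantee also has a data-dependent form, which charges only for the states that were visited.

\item \textbf{A matching lower bound on every graph} (Theorem~\ref{thm:lower}, Corollary~\ref{cor:main}). For each strongly connected graph $G$ with $m\geqslant1$ there is an explicit $\eps_G>0$ such that, for $\eps\leqslant\eps_G$ and $\delta\leqslant\frac14$,
\[
\boxed{\;\frac1{3072}\cdot\frac{m+\ln\frac1\delta}{\eps}\;\leqslant\;n^\star\;\leqslant\;2.2\cdot\frac{m+\ln\frac1\delta}{\eps}.\;}
\]
Some graph-dependent restriction on $\eps$ is necessary. We do not claim that our $\eps_G$ is the best one.

\item \textbf{Applications: finite memory and exact intervals} (Section~\ref{sec:app}). We obtain the optimal length for unrestricted chains and for sources of order $d$. We also obtain simultaneous confidence intervals for transition probabilities that need no correction for dependence.
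\end{enumerate}

\section{Related work}

\paragraph{Estimation from one trajectory.}
If every row must be accurate, the required length depends on mixing or covering properties of the chain \cite{WK21,CDL21}. Sart \cite{Sar14} avoids this with a loss weighted by the observed visit counts. Our loss depends only on the two matrices. It goes back to Kazakos \cite{Kaz78} and was used for identity testing in \cite{DDG18,CB19}.

The closest work is \cite{BKW26}. For a known strongly connected graph with edge set $E$, it shows that
\[
\frac{32}{\eps}\Bigl[m\ln\frac{64|E|}{\eps}+S\ln\frac{64S|E|}{\eps}+\ln\frac1\delta\Bigr]
\]
steps suffice. For the complete graph with $S$ even, it proves a lower bound of order $(S^2+\ln\frac1\delta)/\eps$. Our lower bound follows the same plan of paired perturbations, Assouad's method and a two-point test. To reach general graphs, we weight the perturbations and replace their one-step minorization by an occupancy estimate.

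\paragraph{Exact distribution theory.}
For a fixed ergodic chain, the normalized errors of different rows are asymptotically independent \cite{AG57,Bil61}. The exact law of the counts is given by Whittle's formula \cite{Whi55}, which Dawson and Good \cite{DG57} connected to the BEST theorem on Euler tours \cite{AEB51}. The argument behind that theorem shows that the departures from a state can be permuted as long as the last one stays in place. We use this classical fact (Lemma~\ref{lem:exchange}). It also underlies urn models for Markov exchangeability \cite{Zam84} and exact tests conditional on the counts \cite{BM13}.

For a \emph{single} binomial parameter, randomized pivots appear in \cite{Ste50}, and exact intervals after sequential sampling in \cite{JT83}. Theorem~\ref{thm:pivot} concerns the joint law of all the pivots of a chain.

\paragraph{Standard tools and their limits.}
For independent samples, the empirical relative entropy can be bounded without logarithmic losses by reducing to binomials through the chain rule \cite{MJTNW20,Agr20}. We borrow this reduction. The difficulty for a chain is that the binomial sample sizes depend on all the outcomes.

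\emph{Union bounds.} Summing over Markov types \cite{CCC87}, or over a grid of matrices \cite{BKW26}, costs $\ln n$ per parameter.

\emph{Time-uniform bounds.} One can control a row at all sample sizes up to $n$ at once. By the law of the iterated logarithm, this costs $\ln\ln n$ per row.

\emph{Mixing.} Rapid mixing makes the sample sizes nearly deterministic, but it is the assumption we wish to avoid.

\emph{Our route.} We leave the sample sizes uncontrolled. We replace the random choices of the chain by choices generated from one uniform variable per parameter, and show that the law of the counts does not change.

\section{Preliminaries}

\subsection{Notation}

The relation $\asymp$ means equality up to universal positive factors. We write $\KL$ for relative entropy in nats, $\kl(a,b)$ for its value on Bernoulli laws with means $a$ and $b$, and $\dTV$ for total variation distance. The spectral radius of a matrix $B$ is $\rho(B)$.

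The state space $\X$ has $S$ elements, and $P_x$ is row $x$ of a stochastic matrix $P$. The \emph{support graph} $G=(\X,E)$ of $P$ has an edge $(x,y)$ whenever $P(x,y)>0$; loops are allowed. With $\deg x$ the out-degree, the number of free parameters is
\[
m=|E|-S=\sum_x(\deg x-1).
\]
For a trajectory $X_0,\dots,X_n$, let $N(x,y)$ count the transitions from $x$ to $y$, and let $N(x)=\sum_yN(x,y)$.

\subsection{The learning problem}

For stochastic matrices $P$ and $Q$, the loss is
\[
R(P,Q)=-2\ln\rho(B),\qquad B(x,y)=\sqrt{P(x,y)\,Q(x,y)}.
\]
It is the R\'enyi divergence of order $\frac12$ per step between long trajectories of the two chains, started from a common law of full support \cite{Kaz78,BKW26}.

Let $G$ be strongly connected with $m\geqslant1$, and let $\W(G)$ be the set of stochastic matrices with support graph $G$. An estimator maps $X_0,\dots,X_n$ to a stochastic matrix $\hat P$, possibly using extra randomness. The goal is
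\begin{equation}\label{eq:goal}
\Prob\{R(P,\hat P)>\eps\}\leqslant\delta
\qquad\text{for every }P\in\W(G)\text{ and every initial law}.
\end{equation}
We denote by $n^\star=n^\star(G,\eps,\delta)$ the smallest length at which some estimator meets it.

\subsection{Switches and their records}\label{sec:switch}

For each state $x$, fix an ordering $y_1,\dots,y_k$ of its out-neighbours, where $k=\deg x$. The pairs $v=(x,i)$ with $1\leqslant i<k$ are called \emph{switches}, so there are $m$ switches in total. A transition $x\to y_l$ is a \emph{trial} of the switch $(x,i)$ if $l\geqslant i$. Its outcome is $1$ (success) if $l=i$, and $0$ if $l>i$. The success probability is
\[
p_{(x,i)}=\frac{P(x,y_i)}{\sum_{l\geqslant i}P(x,y_l)}\in(0,1).
\]

The \emph{record} of a switch $v$ is $r_v=(j,a,z)$, where $j\geqslant1$ is its number of trials, $a$ its number of successes and $z$ its last outcome. An unused switch has $r_v=\varnothing$. With $T_j(a)=\Prob\{\Bin(j,p)\geqslant a\}$, we attach an interval to each record:
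\begin{equation}\label{eq:interval}
\begin{gathered}
I_p(j,a,1)=\bigl(T_{j-1}(a),\,T_j(a)\bigr],\qquad
I_p(j,a,0)=\bigl(T_j(a+1),\,T_{j-1}(a)\bigr],\\
I_p(\varnothing)=(0,1].
\end{gathered}
\end{equation}
Given the trajectory, the \emph{pivots} $U_v$ are drawn independently, with $U_v$ uniform on $I_{p_v}(r_v)$. Thus $U_v$ is a randomized upper-tail $p$-value for the true parameter $p_v$.

\section{Results}

All proofs are in Appendix~\ref{app:proofs}. Theorems~\ref{thm:pivot} and~\ref{thm:upper} hold for every stochastic matrix $P$, irreducible or not.

\subsection{Exact independence}

\begin{theorem}[Independent pivots]\label{thm:pivot}
Fix $P$, an initial state and $n\geqslant1$. Call $r=(r_v)_v$ \emph{feasible} if it is the vector of records of some $n$-step path in $G$ from this state. Then:
\begin{enumerate}
\item[(i)] the boxes $\prod_vI_{p_v}(r_v)$, over all feasible $r$, partition $(0,1]^m$;
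\item[(ii)] the probability of observing a feasible $r$ is the volume of its box.
\end{enumerate}
Consequently, under every initial law, the $m$ pivots $U_v$ are independent and uniform on $(0,1]$.
\end{theorem}

\emph{Intuition.} Take two states with $P(1,2)=p$ and $P(2,1)=q$, and let success mean a change of state. The two-step paths $121$, $122$, $112$ and $111$ receive the boxes
\[
(0,p]\times(0,q],\qquad (0,p]\times(q,1],\qquad (p,\,2p-p^2]\times(0,1],\qquad (2p-p^2,\,1]\times(0,1],
\]
which tile the square. In general, the order of the earlier outcomes of a switch does not affect the records. We may therefore let each switch follow one fixed quantile of the binomial law at all times. Every point of the cube then produces a trajectory, and lies in the box of that trajectory. See Appendix~\ref{app:pivot}.

\subsection{Learning bounds}

\paragraph{The estimator.}
The transition counts are balanced at every state except $X_0$ and $X_n$. We restore the balance by deleting a path of last departures.

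\begin{algorithm}[Trimmed empirical matrix]\label{alg}
The input is $X_0,\dots,X_n$.
\begin{enumerate}
\item Set $N'=N$. For each state $x$ with $N(x)>0$, let $\lambda(x)$ be the destination of the last transition from $x$.
\item Set $x=X_0$. While $x\neq X_n$, decrease $N'(x,\lambda(x))$ by one and replace $x$ by $\lambda(x)$.
\item Output $\hat P(x,y)=N'(x,y)/N'(x)$, where $N'(x)=\sum_yN'(x,y)$. Rows with $N'(x)=0$ are uniform on $\X$.
\end{enumerate}
\end{algorithm}

With sparse storage this takes $O(n)$ operations. It uses neither $G$ nor $\eps$ nor $\delta$. Put
\[
L=\sum_xN'(x),\qquad \hat m=\sum_{x:\,N(x)>0}(\deg x-1)\leqslant m.
\]
These are the number of transitions kept and the number of parameters in the sampled rows.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $P$, initial law, $n\geqslant1$ and $\delta\in(0,1)$, Algorithm~\ref{alg} has $L\geqslant n-S+1$ and
\[
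\Prob\Bigl\{L\cdot R(P,\hat P)>2.1\,\hat m+2\ln\tfrac1\delta\Bigr\}\leqslant\delta,
\qquad
\Exp\bigl[L\cdot R(P,\hat P)\bigr]\leqslant1.7\,\Exp\,\hat m .
\]
In particular, $n^\star\leqslant S+(2.1\,m+2\ln\frac1\delta)/\eps$ for every $\eps>0$.
\end{theorem}

\emph{Intuition.} After trimming, the empirical frequencies are exactly stationary for $\hat P$. This bounds $L\cdot R(P,\hat P)$ by a log-likelihood ratio, which splits into one term per used switch. By the Chernoff bound, the term of $v$ is at most $-\ln\min\{U_v,1-U_v\}$. These majorants are independent, and each is $\ln2$ plus a standard exponential variable. See Appendix~\ref{app:upper}.

The proof does not depend on how the empty rows are filled. If an estimate inside $\W(G)$ is wanted, fill them from any $Q\in\W(G)$ and output $(1-\eta)\hat P+\eta Q$. Mixing in $Q$ adds at most $-\ln(1-\eta)$ to the loss, and $\eta>0$ can be arbitrarily small.

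\paragraph{The lower bound.}
Let $P_0$ be the walk that moves to a uniform out-neighbour in $G$, and let $\pi$ be its stationary law. Define
\[
\beta=\max_{x:\,\deg x\geqslant2}\frac{\deg x}{m\,\pi(x)},\qquad
H=\sup_{t\geqslant1}\max_x\sum_y\Bigl|\sum_{s=0}^{t-1}\bigl(P_0^s(x,y)-\pi(y)\bigr)\Bigr|,\qquad
\eps_G=\frac{10^{-6}}{\beta^4H}.
\]
The number $\beta$ measures how unevenly the walk samples the parameters. The number $H$ measures how far its expected visit counts can be from equilibrium. Both lie in $[1,\infty)$, even for periodic graphs (Lemma~\ref{lem:graph}). They affect only the range of $\eps$ in the next theorem.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $G$ be strongly connected with $m\geqslant1$, and let $0<\eps\leqslant\eps_G$ and $0<\delta\leqslant\frac14$. If an estimator satisfies \eqref{eq:goal} at length $n$, then
\[
n\;\geqslant\;\frac{m+\ln\frac1\delta}{3072\,\eps}.
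\]
\end{theorem}

\emph{Intuition.} We hide at least $m/2$ signs in $P_0$. Rarely visited states get larger perturbations, so that all signs are equally hard to detect and equally costly to miss. The spectral radius sees only the region where $\hat P$ fits best, so we must prevent the estimator from succeeding on a small region. For $\eps\leqslant\eps_G$, confining the walk to such a region already costs more than $\eps$ per step. See Appendix~\ref{app:lower}.

\begin{corollary}[Optimal rate on every graph]\label{cor:main}
Under the assumptions on $G$, $\eps$ and $\delta$ in Theorem~\ref{thm:lower},
\[
\frac{m+\ln\frac1\delta}{3072\,\eps}\;\leqslant\;n^\star\;\leqslant\;\frac{2.2\,(m+\ln\frac1\delta)}{\eps}.
\]
For $n\geqslant m/\eps_G$, the minimax value of $\Exp\,R(P,\hat P)$ is $\asymp m/n$.
\end{corollary}

No threshold on $\eps$ can work for all graphs. Let $G$ consist of two cycles of length $\ell\geqslant2$ that share one state, and let $P$ choose between them with probabilities $p$ and $1-p$. The fixed guess $P_0$ gives $\rho(B)^\ell=\sqrt{p/2}+\sqrt{(1-p)/2}\geqslant2^{-1/2}$. Hence no data are needed when $\eps\geqslant(\ln2)/\ell$.

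\subsection{Applications: finite memory and exact intervals}\label{sec:app}

\paragraph{Unrestricted chains and sources of order $d$.}
A source of order $d$ on $q\geqslant2$ symbols, with positive conditional probabilities, is a chain on the de Bruijn graph of words of length $d$. The case $d=1$ is the complete graph. Here $m=(q-1)q^d$ and $\pi$ is uniform, so $\beta=q/(q-1)\leqslant2$. All rows of $P_0^d$ equal $\pi$, so $H\leqslant2d$. Corollary~\ref{cor:main} gives the following.

\begin{corollary}[Sources of order $d$]\label{cor:order}
For $q\geqslant2$, $d\geqslant1$, $\delta\leqslant\frac14$ and $\eps\leqslant10^{-6}/(32d)$,
\[
n^\star\asymp\frac{q^{d+1}+\ln\frac1\delta}{\eps}.
\]
In particular, for the complete graph on $S\geqslant2$ states, $n^\star\asymp(S^2+\ln\frac1\delta)/\eps$ for all $\eps$ below a universal constant.
\end{corollary}

Since Algorithm~\ref{alg} does not use the graph, it also learns a sparse chain with \emph{unknown} support at the rate of Theorem~\ref{thm:upper}.

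\paragraph{Confidence intervals.}
The Clopper--Pearson interval \cite{CP34} for $a$ successes in $j$ trials is
\[
C_\delta(j,a)=\Bigl\{p\in[0,1]:\ \Prob\{\Bin(j,p)\geqslant a\}\geqslant\tfrac\delta2,\ \ \Prob\{\Bin(j,p)\leqslant a\}\geqslant\tfrac\delta2\Bigr\}.
\]

\begin{corollary}[Exact intervals]\label{cor:cp}
Let $(x_1,y_1),\dots,(x_k,y_k)$ be edges with distinct $x_1,\dots,x_k$, and let $\delta_1,\dots,\delta_k\in(0,1)$. For every initial law and every $n\geqslant1$,
\[
\Prob\Bigl\{P(x_i,y_i)\in C_{\delta_i}\bigl(N(x_i),N(x_i,y_i)\bigr)\text{ for all }i\Bigr\}\;\geqslant\;\prod_{i=1}^k(1-\delta_i).
\]
\end{corollary}

\emph{Intuition.} An interval can miss only if its pivot is extreme, and the pivots are independent. The guarantee is therefore the same as for $k$ separate experiments with fixed sample sizes. See Appendix~\ref{app:pivot}.

\section*{Conclusions}

At small accuracy, learning a Markov chain in R\'enyi-$\frac12$ divergence rate takes $(m+\ln\frac1\delta)/\eps$ steps on every strongly connected support graph with $m\geqslant1$, up to universal constants. The dependence between rows causes no logarithmic loss, because their pivots are exactly independent. We have not determined $n^\star$ on sparse graphs for $\eps>\eps_G$, where the answer can depend on more than $m$.

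\section*{AI Disclosure}

This paper was written by an AI system (Claude, Anthropic). Its proofs have not been machine-verified or refereed.

\begin{thebibliography}{99}\small
\bibitem{AEB51} T.~van Aardenne-Ehrenfest and N.~G.~de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin} 28, 1951.
\bibitem{Agr20} R.~Agrawal. Finite-sample concentration of the multinomial in relative entropy. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem{AG57} T.~W.~Anderson and L.~A.~Goodman. Statistical inference about Markov chains. \emph{Ann. Math. Statist.} 28, 1957.
\bibitem{BKW26} E.~Bensimon, A.~Kontorovich and G.~Wolfer. Mixing-agnostic estimation of Markov chains. arXiv:2612.27428, 2026.
\bibitem{BM13} J.~Besag and D.~Mondal. Exact goodness-of-fit tests for Markov chains. \emph{Biometrics} 69, 2013.
\bibitem{Bil61} P.~Billingsley. Statistical methods in Markov chains. \emph{Ann. Math. Statist.} 32, 1961.
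\bibitem{CDL21} S.~O.~Chan, Q.~Ding and S.~H.~Li. Learning and testing irreducible Markov chains via the $k$-cover time. \emph{ALT}, 2021.
\bibitem{CB19} Y.~Cherapanamjeri and P.~L.~Bartlett. Testing symmetric Markov chains without hitting. \emph{COLT}, 2019.
\bibitem{CP34} C.~J.~Clopper and E.~S.~Pearson. The use of confidence or fiducial limits illustrated in the case of the binomial. \emph{Biometrika} 26, 1934.
\bibitem{CCC87} I.~Csisz\'ar, T.~M.~Cover and B.-S.~Choi. Conditional limit theorems under Markov conditioning. \emph{IEEE Trans. Inform. Theory} 33, 1987.
\bibitem{DDG18} C.~Daskalakis, N.~Dikkala and N.~Gravin. Testing symmetric Markov chains from a single trajectory. \emph{COLT}, 2018.
\bibitem{DG57} R.~Dawson and I.~J.~Good. Exact Markov probabilities from oriented linear graphs. \emph{Ann. Math. Statist.} 28, 1957.
\bibitem{JT83} C.~Jennison and B.~W.~Turnbull. Confidence intervals for a binomial parameter following a multistage test with application to MIL-STD 105D and medical trials. \emph{Technometrics} 25, 1983.
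\bibitem{Kaz78} D.~Kazakos. The Bhattacharyya distance and detection between Markov chains. \emph{IEEE Trans. Inform. Theory} 24, 1978.
\bibitem{MJTNW20} J.~Mardia, J.~Jiao, E.~T\'anczos, R.~D.~Nowak and T.~Weissman. Concentration inequalities for the empirical distribution of discrete distributions: beyond the method of types. \emph{Inf. Inference} 9, 2020.
\bibitem{Sar14} M.~Sart. Estimation of the transition density of a Markov chain. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50, 2014.
\bibitem{Ste50} W.~L.~Stevens. Fiducial limits of the parameter of a discontinuous distribution. \emph{Biometrika} 37, 1950.
\bibitem{Whi55} P.~Whittle. Some distribution and moment formulae for the Markov chain. \emph{J. Roy. Statist. Soc. B} 17, 1955.
\bibitem{WK21} G.~Wolfer and A.~Kontorovich. Statistical estimation of ergodic Markov chain kernel over discrete state space. \emph{Bernoulli} 27, 2021.
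\bibitem{Zam84} A.~Zaman. Urn models for Markov exchangeability. \emph{Ann. Probab.} 12, 1984.
\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

We treat the pivots first, then the upper bound, then the lower bound. Throughout, the initial state is fixed. The statements for a general initial law follow by conditioning on $X_0$.

\subsection{Exact independence}\label{app:pivot}

Build a refined graph with nodes $(x,i)$ for $1\leqslant i\leqslant\deg x$. Let $y_1,\dots,y_k$ be the out-neighbours of $x$. A switch $(x,i)$ has a success edge to $(y_i,1)$ and a failure edge to $(x,i+1)$. The node $(x,k)$ has a single edge, to $(y_k,1)$. An edge completes a transition of the chain exactly when it enters a node of the form $(y,1)$.

Give each switch a \emph{stack}, that is, an infinite binary sequence of cards. Start at $(X_0,1)$, follow the next unused card at each visit to a switch, and stop after $n$ transitions. If the cards are independent and those at $v$ are Bernoulli with mean $p_v$, this generates the chain $P$, because every card that is read is fresh.

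A stack \emph{agrees} with the record $(j,a,z)$ if its first $j$ cards have sum $a$ and its $j$-th card is $z$. Every stack agrees with $\varnothing$. The next lemma is the last-exit argument of \cite{AEB51}.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $r$ be feasible. A family of stacks produces the records $r$ if and only if the stack of each switch $v$ agrees with $r_v$.
\end{lemma}

\begin{proof}
Necessity is immediate. For sufficiency, let $\omega$ be a walk in the refined graph that has records $r$ and ends with its $n$-th transition. Call its first node $s$ and its last node $e$. Its numbers of arrivals and departures satisfy
\begin{equation}\label{eq:balance}
\mathrm{in}(u)+\mathbf 1\{u=s\}=\mathrm{out}(u)+\mathbf 1\{u=e\}\qquad\text{for every node }u.
\end{equation}
Cut the stack of each switch $u$ after $\mathrm{out}(u)$ cards. Give each other node $u$ a list of $\mathrm{out}(u)$ copies of its only edge. By agreement, every edge appears in these lists as often as in $\omega$, and every nonempty list ends with the last edge by which $\omega$ leaves that node.

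Let $\omega'$ follow these lists from $s$ until it stands at a node $u$ with no card left, and let $\mathrm{in}'$ and $\mathrm{out}'$ be its counts. At that node, $\mathrm{in}'(u)+\mathbf 1\{u=s\}=\mathrm{out}(u)+1$. Since $\mathrm{in}'(u)\leqslant\mathrm{in}(u)$, equation \eqref{eq:balance} forces $u=e$. So $\omega'$ also satisfies \eqref{eq:balance}, and
\begin{equation}\label{eq:deficit}
\mathrm{in}-\mathrm{in}'=\mathrm{out}-\mathrm{out}'\qquad\text{at every node}.
\end{equation}

Let $D$ be the set of nodes with an unused card, so that $e\notin D$. Suppose that $D$ is nonempty, and take the $u\in D$ whose last departure in $\omega$ is latest. This departure leads to a node $w$. Its card is the last one at $u$ and is unused, so $\mathrm{in}'(w)<\mathrm{in}(w)$. By \eqref{eq:deficit}, $w\in D$. In particular $w\neq e$, so $\omega$ departs from $w$ later still. This contradicts the choice of $u$.

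Hence $\omega'$ uses every card. It makes exactly $n$ transitions, and its last edge completes a transition because it enters $e$. It is therefore the walk generated by the original stacks, and its records are $r$.
\end{proof}

\begin{lemma}[Quantile stacks]\label{lem:quantile}
Fix $p\in(0,1)$. For $u\in(0,1]$ and $j\geqslant0$, let $A_j(u)$ be the unique $a\in\{0,\dots,j\}$ with
\begin{equation}\label{eq:quantile}
T_j(a+1)<u\leqslant T_j(a).
\end{equation}
Then the differences $A_j(u)-A_{j-1}(u)$, $j\geqslant1$, form a stack. It agrees with a record $r$ if and only if $u\in I_p(r)$. Moreover, the length of $I_p(r)$ is the probability that a stack of independent Bernoulli$(p)$ cards agrees with $r$.
\end{lemma}

\begin{proof}
We have $A_j(u)\geqslant a$ if and only if $u\leqslant T_j(a)$. The recursion
\begin{equation}\label{eq:pascal}
T_j(a)=p\,T_{j-1}(a-1)+(1-p)\,T_{j-1}(a)
\end{equation}
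gives $T_{j-1}(a)\leqslant T_j(a)\leqslant T_{j-1}(a-1)$. Hence $A_{j-1}\leqslant A_j\leqslant A_{j-1}+1$, and the differences are binary. Also $A_0=0$, so the first $j$ cards have sum $A_j$.

Agreement with $(j,a,1)$ is equivalent to $A_{j-1}<a\leqslant A_j$, that is, to $T_{j-1}(a)<u\leqslant T_j(a)$. Agreement with $(j,a,0)$ is equivalent to $A_{j-1}\geqslant a$ and $A_j<a+1$, that is, to $T_j(a+1)<u\leqslant T_{j-1}(a)$. These are the intervals \eqref{eq:interval}. By \eqref{eq:pascal}, their lengths are
\[
p\,\Prob\{\Bin(j-1,p)=a-1\}\qquad\text{and}\qquad(1-p)\,\Prob\{\Bin(j-1,p)=a\},
\]
as required. The empty record is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
(i) For $u\in(0,1]^m$, give each switch $v$ the quantile stack with parameters $p_v$ and $u_v$. These stacks produce exactly one vector of records, and it is feasible. By Lemmas~\ref{lem:exchange} and~\ref{lem:quantile}, they produce a given feasible $r$ if and only if $u$ lies in the box of $r$.

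(ii) Generate the chain with independent Bernoulli stacks. By Lemma~\ref{lem:exchange}, the event that the records equal $r$ is an intersection of independent events, one per switch. By Lemma~\ref{lem:quantile}, their probabilities are the side lengths of the box.

The vector $U$ is thus obtained by choosing a box with probability equal to its volume and then choosing a uniform point in it. By (i), it is uniform on the cube.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cp}]
If $\deg x_i=1$, the interval always contains $P(x_i,y_i)=1$. Otherwise list $y_i$ first among the out-neighbours of $x_i$. The switch $v=(x_i,1)$ then has $p_v=P(x_i,y_i)$, with $j=N(x_i)$ trials and $a=N(x_i,y_i)$ successes. By Lemma~\ref{lem:quantile}, $U_v$ satisfies \eqref{eq:quantile}, so
\[
\Prob\{\Bin(j,p_v)\geqslant a\}\geqslant U_v,\qquad\Prob\{\Bin(j,p_v)\leqslant a\}\geqslant1-U_v .
\]
The interval therefore covers $p_v$ whenever $\delta_i/2\leqslant U_v\leqslant1-\delta_i/2$. These events are independent and have probabilities $1-\delta_i$.
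\end{proof}

\subsection{The upper bound}\label{app:upper}

Both learning bounds use the classical Donsker--Varadhan formula for the spectral radius. We include its short proof.

\begin{lemma}[Variational formula]\label{lem:var}
For every stochastic matrix $F$ with a stationary law $\nu$,
\[
R(P,Q)\leqslant\sum_{x:\,\nu(x)>0}\nu(x)\bigl[\KL(F_x\|P_x)+\KL(F_x\|Q_x)\bigr].
\]
If $R(P,Q)<\infty$, equality holds for some $F$ and $\nu$.
\end{lemma}

\begin{proof}
The right side equals $2J$, where $J=\sum_{x,y}\nu(x)F(x,y)\ln\frac{F(x,y)}{B(x,y)}$. We may assume $J<\infty$. Let $(Y_s)$ be the stationary chain given by $\nu$ and $F$. By Jensen's inequality,
\[
\|B^t\|_\infty\geqslant\nu B^t\mathbf 1\geqslant\Exp\prod_{s<t}\frac{B(Y_s,Y_{s+1})}{F(Y_s,Y_{s+1})}\geqslant e^{-tJ}.
\]
Taking $t$-th roots and letting $t\to\infty$ gives $\rho(B)\geqslant e^{-J}$.

If $\rho(B)>0$, some irreducible principal block of $B$ has spectral radius $\rho(B)$ and a positive right Perron vector $h$. On this block put $F(x,y)=B(x,y)h(y)/(\rho(B)h(x))$, and let $\nu$ be its stationary law. The other rows of $F$ are irrelevant. The terms $\ln h(y)-\ln h(x)$ cancel by stationarity, so $J=-\ln\rho(B)$.
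\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Step 1 (trimming balances the counts).}
If a visited state $x$ differs from $X_n$, then $\lambda(x)$ is visited just after the last visit to $x$. So the times of last visit increase strictly along the loop of Algorithm~\ref{alg}. The loop therefore follows a simple path from $X_0$ to $X_n$. It removes at most $S-1$ transitions, and from each state it removes at most the last departure. In particular, $L\geqslant n-S+1$.

The removed path has the same endpoints as the trajectory, so $\sum_yN'(x,y)=\sum_yN'(y,x)$ for all $x$. If $L>0$, then $\nu(x)=N'(x)/L$ is stationary for $\hat P$. Lemma~\ref{lem:var} with $F=Q=\hat P$ gives
\begin{equation}\label{eq:LR}
L\cdot R(P,\hat P)\leqslant\Lambda:=\sum_{x:\,N'(x)>0}N'(x)\,\KL(\hat P_x\|P_x).
\end{equation}
If $L=0$, then $\hat P$ is uniform, the loss is finite, and both sides vanish.

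\emph{Step 2 (one term per switch).}
Let $j_v'$ and $a_v'$ be the numbers of trials and successes of $v$ among the kept transitions. At a state $x$ of degree $k$ we have $P(x,y_l)=p_{(x,l)}\prod_{i<l}(1-p_{(x,i)})$, with the convention $p_{(x,k)}=1$. The row $\hat P_x$ factorizes in the same way. Hence
\[
\Lambda=\sum_{v:\,j_v'>0}j_v'\,\kl\bigl(a_v'/j_v',\,p_v\bigr).
\]

Suppose that $v=(x,i)$ has record $(j,a,z)$. Only the last departure from $x$ can be removed, so $(j_v',a_v')$ is either $(j,a)$ or $(j-1,a-z)$. By Lemma~\ref{lem:quantile}, $A_j(U_v)=a$ and $A_{j-1}(U_v)=a-z$. In both cases \eqref{eq:quantile} gives
\[
U_v\leqslant\Prob\{\Bin(j_v',p_v)\geqslant a_v'\},\qquad
1-U_v\leqslant\Prob\{\Bin(j_v',p_v)\leqslant a_v'\}.
\]
For $j_v'>0$, the Chernoff bound says that one of these two tails is at most $\exp(-j_v'\kl(a_v'/j_v',p_v))$. Put $Z_v=-\ln(2\min\{U_v,1-U_v\})\geqslant0$, and let $K\leqslant\hat m$ be the number of used switches. Then
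\begin{equation}\label{eq:Lambda}
\Lambda\leqslant K\ln2+\Sigma,\qquad\Sigma:=\sum_{v:\,r_v\neq\varnothing}Z_v .
\end{equation}

\emph{Step 3 (summing over the used switches).}
By Theorem~\ref{thm:pivot}, the $U_v$ are independent and each $Z_v$ is standard exponential. Run the auxiliary walk driven by the quantile stacks of $U$. As $U$ lies in the box of the observed records, this walk has the same records, and so it uses the same switches.

List the switches $v_1,\dots,v_K$ in the order in which the auxiliary walk first uses them, and append the unused ones in a fixed order. Both $v_i$ and the event $\{K\geqslant i\}$ are determined by $U_{v_1},\dots,U_{v_{i-1}}$. Given these variables, $Z_{v_i}$ is standard exponential, so it has mean $1$ and $e^{Z_{v_i}/2}$ has mean $2$. Conditioning successively on $i=1,\dots,m$ yields
\[
\Exp\,\Sigma=\Exp K,\qquad\Exp\bigl[2^{-K}e^{\Sigma/2}\bigr]=1 .
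\]
By Markov's inequality, $\Sigma\leqslant2K\ln2+2\ln\frac1\delta$ with probability at least $1-\delta$. Combine this with \eqref{eq:LR} and \eqref{eq:Lambda}, and use $3\ln2<2.1$ and $1+\ln2<1.7$. This proves both displayed bounds. For the last claim, take $n=S-1+\lceil(2.1\,m+2\ln\frac1\delta)/\eps\rceil$.
\end{proof}

\subsection{The lower bound}\label{app:lower}

In this subsection $G$ is strongly connected and $m\geqslant1$, so $S\geqslant2$.

\begin{lemma}[Graph parameters]\label{lem:graph}
We have $1\leqslant\beta<\infty$, $1\leqslant H<\infty$ and $S\leqslant7mH$.
\end{lemma}

\begin{proof}
Since $\pi>0$, $\beta$ is finite, and
\[
\frac1\beta=m\min_{x:\,\deg x\geqslant2}\frac{\pi(x)}{\deg x}\leqslant\sum_x(\deg x-1)\frac{\pi(x)}{\deg x}\leqslant1.
\]
Taking $t=1$ and a state with $\pi(x)\leqslant\frac12$ gives $H\geqslant1$. Let $\Pi$ be the matrix whose rows all equal $\pi$. By irreducibility $I-P_0+\Pi$ is invertible, and $\sum_{s<t}(P_0^s-\Pi)=(I-P_0^t)(I-P_0+\Pi)^{-1}$. This is bounded in $t$, so $H<\infty$.

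Call a state \emph{forced} if it has degree one. No cycle consists of forced states, since otherwise $G$ would be that cycle and $m=0$. Let $z_1,\dots,z_\ell$ be a longest path of forced states, with $\ell=0$ if there are none. There are at most $m$ unforced states, with at most $2m$ outgoing edges in total. Every forced state lies on the forced path that starts at the head of one of these edges. Hence $S\leqslant m+2m\ell$.

Put $k=\lfloor\ell/2\rfloor$ and suppose $k\geqslant1$. Since $\pi(z_{i+1})\geqslant\pi(z_i)$, the set $\{z_1,\dots,z_k\}$ has mass at most $\frac12$. The walk from $z_1$ is in this set at times $0,\dots,k-1$, so $H\geqslant2(k-k/2)=k$. In all cases $\ell\leqslant2H+1\leqslant3H$, and the claim follows.
\end{proof}

\paragraph{The alternatives.}
At each state $x$, choose $\lfloor\deg x/2\rfloor$ disjoint pairs of outgoing edges. Number the pairs $(e_j,e_j')$ for $j\in[M]=\{1,\dots,M\}$, and let $x_j$ be the state of pair $j$. Then $M\geqslant m/2$. Put
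\[
\alpha=32\eps,\qquad t=\lceil16\beta H\rceil,\qquad\eta_j^2=\frac{\alpha\deg x_j}{M\pi(x_j)} .
\]
From $t\leqslant17\beta H$ and $\eps\leqslant\eps_G$ we get
\begin{equation}\label{eq:small}
\beta^3\alpha t\leqslant\frac1{1536},\qquad\eta_j^2\leqslant2\beta\alpha\leqslant\frac14 .
\end{equation}
For $\theta\in\{\pm1\}^M$, let $P_\theta\in\W(G)$ agree with $P_0$ on the unpaired edges, and set
\[
P_\theta(e_j)=\frac{1+\theta_j\eta_j}{\deg x_j},\qquad P_\theta(e_j')=\frac{1-\theta_j\eta_j}{\deg x_j}.
\]
By Jensen's inequality and \eqref{eq:small}, every row satisfies
\begin{equation}\label{eq:chi}
\KL(P_{\theta,x}\|P_{0,x})\leqslant\ln\sum_{y:\,(x,y)\in E}\frac{P_\theta(x,y)^2}{P_0(x,y)}\leqslant\ln\bigl(1+\max_j\eta_j^2\bigr)\leqslant2\beta\alpha .
\end{equation}
For $A\subseteq[M]$ define
\[
g_A(x)=\sum_{j\in A:\,x_j=x}\frac{\eta_j^2}{\deg x},
\qquad\text{so that}\qquad
0\leqslant g_A\leqslant\beta\alpha,\quad\sum_x\pi(x)g_A(x)=\frac{\alpha|A|}M .
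\]

\begin{lemma}[Stable occupancy]\label{lem:occ}
Let $(Y_s)$ be a Markov chain with kernel $F$ and any initial law. Suppose that $\Exp\,\KL(F_{Y_s}\|P_{0,Y_s})\leqslant3\beta\alpha$ for all $s<t$. Then, for every $A\subseteq[M]$,
\[
\Bigl|\frac1t\sum_{s<t}\Exp\,g_A(Y_s)-\frac{\alpha|A|}M\Bigr|\leqslant\frac\alpha{16}.
\]
\end{lemma}

\begin{proof}
Compare with the chain $P_0$ started from the same law. For that chain, the definition of $H$ bounds the left side by $\beta\alpha H/(2t)\leqslant\alpha/32$. By the chain rule, the relative entropy between the two $t$-step path laws is at most $3\beta\alpha t$. The time average of $g_A$ takes values in $[0,\beta\alpha]$. By Pinsker's inequality and \eqref{eq:small}, its two expectations differ by at most
\[
\beta\alpha\sqrt{\tfrac32\beta\alpha t}=\alpha\sqrt{\tfrac32\beta^3\alpha t}\leqslant\frac{\alpha}{32}.\qedhere
\]
\end{proof}

Given a stochastic matrix $Q$, put $\hat\theta_j(Q)=1$ if $Q(e_j)\geqslant Q(e_j')$, and $\hat\theta_j(Q)=-1$ otherwise.

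\begin{lemma}[A good estimate decodes most signs]\label{lem:decode}
If $R(P_\theta,Q)\leqslant\eps$, then $A=\{j:\hat\theta_j(Q)\neq\theta_j\}$ has at most $M/8$ elements.
\end{lemma}

\begin{proof}
Write $P=P_\theta$, and take $F$ and $\nu$ that attain equality in Lemma~\ref{lem:var}.

\emph{Wrong signs contribute to the loss.}
Let $j\in A$. The differences $\sqrt{P(e_j)}-\sqrt{P(e_j')}$ and $\sqrt{Q(e_j)}-\sqrt{Q(e_j')}$ have a nonpositive product. Since $u^2+w^2\geqslant(u-w)^2/2$,
\[
\sum_{e\in\{e_j,e_j'\}}\Bigl(\sqrt{P(e)}-\sqrt{Q(e)}\Bigr)^2
\geqslant\frac{\bigl(\sqrt{1+\eta_j}-\sqrt{1-\eta_j}\bigr)^2}{2\deg x_j}
\geqslant\frac{\eta_j^2}{2\deg x_j}.
\]
Jensen's inequality and $-\ln u\geqslant1-u$ then give, for every $x$,
\[
\KL(F_x\|P_x)+\KL(F_x\|Q_x)\geqslant-2\ln\sum_yB(x,y)
\geqslant\sum_y\Bigl(\sqrt{P(x,y)}-\sqrt{Q(x,y)}\Bigr)^2\geqslant\frac{g_A(x)}2 .
\]
Averaging over $\nu$ yields $\sum_x\nu(x)g_A(x)\leqslant2\eps=\alpha/16$.

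\emph{The law $\nu$ cannot avoid the wrong signs.}
Fix $x$ with $\nu(x)>0$. Apply the inequality $\Exp_{F_x}\phi\leqslant\KL(F_x\|P_x)+\ln\Exp_{P_x}e^{\phi}$ to $\phi=\ln(P_x/P_{0,x})$, and use \eqref{eq:chi}. This gives
\[
\KL(F_x\|P_{0,x})=\KL(F_x\|P_x)+\Exp_{F_x}\phi\leqslant2\,\KL(F_x\|P_x)+2\beta\alpha .
\]
The $\nu$-average of the right side is at most $2\eps+2\beta\alpha\leqslant3\beta\alpha$. So Lemma~\ref{lem:occ} applies to the stationary chain given by $\nu$ and $F$, and
\[
\frac{\alpha|A|}M\leqslant\sum_x\nu(x)g_A(x)+\frac\alpha{16}\leqslant\frac\alpha8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Prob_\theta$ be the law of the $n$-step trajectory of $P_\theta$ from the fixed initial state, together with the estimator's own randomness. Let $\theta^j$ be $\theta$ with sign $j$ reversed.

\emph{Information in the trajectory.}
Reversing sign $j$ changes only the row of $x_j$. As $\eta_j\leqslant\frac12$, the relative entropy between the two rows is
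\[
\frac{2\eta_j}{\deg x_j}\ln\frac{1+\eta_j}{1-\eta_j}\leqslant\frac{5\eta_j^2}{\deg x_j}.
\]
When several signs are reversed, these contributions add. By \eqref{eq:chi}, Lemma~\ref{lem:occ} applies to $P_\theta$ on every block of $t$ steps. Covering the trajectory by $\lceil n/t\rceil$ blocks and using the chain rule, we obtain
\begin{equation}\label{eq:info}
\KL(\Prob_\theta\|\Prob_{-\theta})=\sum_{j=1}^M\KL(\Prob_\theta\|\Prob_{\theta^j})
\leqslant5\sum_{s<n}\Exp_\theta\,g_{[M]}(X_s)
\leqslant5(n+t)\frac{17\alpha}{16}\leqslant6(n+t)\alpha .
\end{equation}

\emph{Parameter term.}
Let $\hat\theta=\hat\theta(\hat P)$. By \eqref{eq:goal} and Lemma~\ref{lem:decode}, the expected fraction of wrong signs is at most $\frac18+\frac78\delta\leqslant\frac{11}{32}$ under every $\Prob_\theta$. On the other hand,
\[
\Prob_\theta\{\hat\theta_j\neq\theta_j\}+\Prob_{\theta^j}\{\hat\theta_j=\theta_j\}\geqslant1-\dTV(\Prob_\theta,\Prob_{\theta^j}).
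\]
Averaging over $\theta$ and $j$ shows that the mean of $\dTV(\Prob_\theta,\Prob_{\theta^j})$ is at least $\frac5{16}$. By the inequalities of Pinsker and Jensen, the mean of $\KL(\Prob_\theta\|\Prob_{\theta^j})$ is at least $\frac{25}{128}$. So \eqref{eq:info} gives $(n+t)\alpha\geqslant\frac{25}{768}M$. Since $t\alpha\leqslant\frac1{1536}$ and $M\geqslant1$, we get $n\alpha\geqslant M/32\geqslant m/64$. That is,
\[
2048\,n\eps\geqslant m .
\]

\emph{Confidence term.}
Fix $\theta$ and consider the event that $\hat\theta$ agrees with $\theta$ in more than $M/2$ places. By Lemma~\ref{lem:decode}, it has probability at least $1-\delta$ under $\Prob_\theta$ and at most $\delta$ under $\Prob_{-\theta}$. Data processing and \eqref{eq:info} give
\[
6(n+t)\alpha\geqslant\kl(1-\delta,\delta)=(1-2\delta)\ln\frac{1-\delta}\delta\geqslant\frac38\ln\frac1\delta ,
\]
where we used $1-2\delta\geqslant\frac12$ and $1-\delta\geqslant\delta^{1/4}$. As $t\alpha\leqslant\frac1{1536}\leqslant\frac1{32}\ln\frac1\delta$, it follows that $n\alpha\geqslant\frac1{32}\ln\frac1\delta$. That is,
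\[
1024\,n\eps\geqslant\ln\tfrac1\delta .
\]
Adding the two bounds proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bound on $n^\star$ is Theorem~\ref{thm:lower}. By Lemma~\ref{lem:graph}, $S\leqslant7mH\leqslant7\cdot10^{-6}\,m/\eps_G$. For $\eps\leqslant\eps_G$ this is at most $0.1\,m/\eps$, so Theorem~\ref{thm:upper} gives the upper bound.

Now let $n\geqslant m/\eps_G$. Then $n\geqslant2S$, so $L\geqslant n/2$, and Theorem~\ref{thm:upper} gives $\Exp\,R(P,\hat P)\leqslant3.4\,m/n$. Conversely, take $\eps=m/(3072\,n)\leqslant\eps_G$ and $\delta=\frac14$. By Theorem~\ref{thm:lower}, no estimator satisfies \eqref{eq:goal} at length $n$. Every estimator therefore has expected loss at least $\eps/4=m/(12288\,n)$ for some chain and initial law.
\end{proof}

\end{document}
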